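\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathsf{M}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\bdim}{\underline{\bb\text{-}\dim}}

\begin{document}

\title{\bf\Large Schr\"odinger representations with a delay and module-valued monoidal Morita invariants}
\author{Claude}
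\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shimizu and Wakui proved that monoidal Morita equivalences preserve the Schr\"odinger module of a finite-dimensional Hopf algebra $A$, and deduced the invariance of a family of numbers indexed by braids, the braided dimensions. We lift the Schr\"odinger module to a category of linear circuits and prove that the lift is still preserved. Its endomorphisms are precisely the isomorphism classes of pairs $(V,T)$, where $V$ is a finite-dimensional $A$-module and $T:V^{**}\to V$ is an isomorphism.

Hence every braid determines such a pair, for every $A$ over every field, and the pair is a monoidal Morita invariant. The braided dimension equals $\Tr(S^2)\Tr(T|_{V^A})$. The second factor is an invariant in its own right and survives when the first one vanishes. We also prove a divisibility theorem of Solomon type. Finally, we show that the spectrum of $T$ on the whole of $V$ is not invariant. The same example shows that a Drinfel'd twist can change the order of the antipode.
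\end{abstract}

\section{Introduction}

Let $A$ be a finite-dimensional Hopf algebra over a field $\kk$, with antipode $S$. Its Drinfel'd double $D(A)$ acts on $A$ by Majid's Schr\"odinger representation \cite{Maj}. The main theorem of Shimizu and Wakui \cite[Corollary 3.5]{SW} says that this module depends only on the monoidal category ${}_A\Mod$ of left $A$-modules: a $\kk$-linear monoidal equivalence ${}_A\Mod\to{}_B\Mod$ carries it to the Schr\"odinger module of $B$. Coloring the closure of a braid $\bb$ with it, they obtained monoidal Morita invariants $\bdim^l({}_{D(A)}A)$ and $\bdim^r({}_{D(A)}A)$, the \emph{braided dimensions}. They also proved that all these numbers vanish if $A$ is not cosemisimple, and suggested keeping one strand open in that case.

In this paper we strengthen their theorem so that it produces modules instead of numbers. We enlarge the category of vector spaces by a \emph{delay} operator $\partial$, and define a delayed Schr\"odinger module $L_A$, which reduces to the usual one when $\partial$ is replaced by the identity. We prove that monoidal Morita equivalences preserve $L_A$ (Theorem~\ref{thm:inv}). We also determine its endomorphisms (Theorem~\ref{thm:end}): they correspond bijectively to the isomorphism classes of pairs $(V,T)$ consisting of a finite-dimensional $A$-module $V$ and an isomorphism $T:V^{**}\to V$. Closing all but one strand of $\bb$ therefore gives a pair $\V_{\bb}(A)=(V_{\bb},T_{\bb})$. No semisimplicity, unimodularity, pivotal structure or ribbon structure is assumed.

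This pair is a monoidal Morita invariant, and it refines the invariants of \cite{SW} as follows (Theorem~\ref{thm:main}). The endomorphism of the Schr\"odinger module obtained by keeping a strand open is determined by the character of $\V_{\bb}(A)$, and
\begin{equation}\label{eq:intro}
\bdim^l({}_{D(A)}A)=\Tr(S^2)\,\tau_{\bb}(A),\qquad
\tau_{\bb}(A):=\Tr\bigl(T_{\bb}|_{V_{\bb}^A}\bigr),
\end{equation}
where $V^A$ is the space of invariants. So the braided dimensions all vanish if and only if $A$ fails to be both semisimple and cosemisimple, and their vanishing is caused by a common factor that can be removed. The remaining factor $\tau_{\bb}(A)$, and even the conjugacy class of $T_{\bb}|_{V_{\bb}^A}$, is a monoidal Morita invariant. For the Hopf link and a symmetric algebra $A$, it is the dimension of the center of $A$.

We then ask how far these statements can be pushed. For semisimple $A$ over $\mathbb C$, equation \eqref{eq:intro} suggests that $\dim A$ divides every braided dimension. We prove this when ${}_A\Mod$ is weakly group-theoretical (Theorem~\ref{thm:div}); we have not been able to remove that hypothesis. One may also hope that the conjugacy class of the linear operator $T_{\bb}$ itself is invariant. For the Hopf link and unimodular $A$ this operator is $S^{-2}$, so this contains the question whether the order of the antipode and the traces of its powers are invariant under twisting. The answer is affirmative for $\Tr(S)$ \cite{KMN}, for Hopf algebras with the Chevalley property \cite{NN}, and for Belavin--Drinfel'd twists of small quantum groups \cite{Ne}; the general question is posed in \cite{NN}. We answer it in the negative (Theorem~\ref{thm:antipode}).

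Several ingredients come from earlier work. Shimizu \cite{Sh2} studied the Schr\"odinger object of a finite tensor category and identified its endomorphisms with class functions. The pairs $(V,T)$ form his pivotal cover \cite{Sh1}. Our category of circuits is an instance of the feedback construction of Katis, Sabadini and Walters \cite{KSW}. Taking the invertible part of a transfer operator to get a knot invariant is an idea of Turaev and Viro, developed by Gilmer \cite{Gi1,Gi2}, who also related it to the representation shifts of Silver and Williams. Their construction starts from a topological quantum field theory, whereas ours does not use one. Twisting the double by a Hopf automorphism, as we do with $\partial$, underlies the knot polynomials of L\'opez Neumann and van der Veen \cite{LV}, defined when $D(A)$ is ribbon. Other topological invariants in the non-semisimple setting are scalars; see \cite{CNW,CWZ} for the monoidal Morita invariance of the Kuperberg invariants of certain $3$-manifolds, and \cite{BCG} for renormalized invariants in the unimodular spherical case.

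Section 2 introduces circuits and the module $L_A$ and computes its endomorphisms. Section 3 proves the invariance of $L_A$ and describes its partial braided traces. Section 4 contains the applications.

Throughout, vector spaces, Hopf algebras and modules over them are finite-dimensional. We write $\Delta(a)=a_{(1)}\otimes a_{(2)}$, omitting the summation. Let $\Lambda\in A$ be a left integral and $\lambda\in A^*$ a right integral with $\lambda(\Lambda)=1$. Define $\alpha\in A^*$ by $\Lambda a=\alpha(a)\Lambda$, and put
\[
\nu(a)=\alpha(a_{(1)})S^2(a_{(2)}).
\]
By Radford \cite{Ra}, $\nu$ is a Nakayama automorphism of $A$, and
\begin{equation}\label{eq:radford}
\Tr\bigl(a\mapsto p(a_{(1)})S^2(a_{(2)})\bigr)=\lambda(1)\,p(\Lambda)\qquad(p\in A^*).
\end{equation}
In particular, $\Tr(S^2)=\lambda(1)\varepsilon(\Lambda)$ is non-zero exactly when $A$ is semisimple and cosemisimple. Our conventions for the center $\Z(\mathcal C)$ and for left duals $(X^*,e_X,n_X)$ are those of \cite{SW}. Associativity constraints are suppressed.

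\section{Delayed Schr\"odinger modules}

\subsection{Preliminaries: linear circuits}

Let $X$ and $Y$ be vector spaces. A \emph{circuit} from $X$ to $Y$ is a pair $(W,M)$, where $W$ is a vector space, called the state space, and
\[
M=\sum_i f_i\otimes M_i\in\Hom(X,Y)\otimes\End(W).
\]
We also regard $M$ as a linear map $X\otimes W\to Y\otimes W$. Let $[W,M]$ denote the class of $(W,M)$ under the equivalence relation generated by
\begin{equation}\label{eq:slide}
\Bigl(W,\sum_i f_i\otimes pq_i\Bigr)\sim\Bigl(W',\sum_i f_i\otimes q_ip\Bigr)
\qquad(p:W'\to W,\ q_i:W\to W').
\end{equation}
Taking $p$ invertible shows that conjugate circuits are equivalent.

Let $\K$ be the category whose objects are vector spaces and whose morphisms are these classes. For $M'=\sum_jf'_j\otimes M'_j$, the composite $[W',M']\circ[W,M]$ and the tensor product $[W,M]\otimes[W',M']$ have state space $W\otimes W'$. They are given by
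\[
\sum_{i,j}f_j'f_i\otimes(M_i\otimes M_j')\quad\text{and}\quad
\sum_{i,j}(f_i\otimes f_j')\otimes(M_i\otimes M_j'),
\]
respectively. These operations respect \eqref{eq:slide} and make $\K$ a symmetric monoidal category. We identify a linear map $f$ with $[\kk,f]$, and call such morphisms \emph{ordinary}. The usual evaluation and coevaluation maps make $\K$ rigid, so $\K$ has partial traces $\Tr_X$. Morphisms of $\K$ will never be added.

For $N\ge1$, the formulas $\spc_N(X)=X^{\otimes N}$ and
\[
\spc_N[W,M]=\sum_{i_1,\dots,i_N}\Tr(M_{i_1}\cdots M_{i_N})\,f_{i_1}\otimes\cdots\otimes f_{i_N}
\]
define a symmetric monoidal functor from $\K$ to vector spaces, because the trace is cyclic and multiplicative on tensor products. The functor $\spc:=\spc_1$ fixes ordinary morphisms.

The \emph{delay} $\partial_X:X\to X$ is the class of the circuit with state space $X$ given by the flip of $X\otimes X$. In terms of matrix units, $\partial_X=[X,\sum E_{ij}\otimes E_{ji}]$. Thus $\spc_N(\partial_X)$ permutes the $N$ tensor factors cyclically, and $\spc(\partial_X)=\id_X$.

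\begin{lem}\label{lem:delay}
The family $\partial$ is a monoidal natural automorphism of the identity functor of $\K$. For every circuit $(W,M)$,
\begin{equation}\label{eq:cut}
[W,M]=\Tr_W\bigl((\id\otimes\partial_W)\circ M\bigr).
\end{equation}
\end{lem}

\begin{proof}
Clearly $\partial_{X\otimes Y}=\partial_X\otimes\partial_Y$ and $\partial_{\kk}=\id$. Given a circuit $(W,M)$ from $X$ to $Y$, let
\[
Q:X\otimes(Y\otimes W)\to Y\otimes(X\otimes W)
\]
exchange the first two factors. Then $Q\circ(\id_X\otimes M)$ represents $[W,M]\circ\partial_X$, and $(\id_Y\otimes M)\circ Q$ represents $\partial_Y\circ[W,M]$. These circuits are related by \eqref{eq:slide} with $p=M$, so $\partial$ is natural. A monoidal natural transformation between monoidal functors on a rigid category is invertible. Finally, \eqref{eq:cut} follows from $\sum_{a,b}\Tr(E_{ab}M_i)E_{ba}=M_i$.
\end{proof}

A circuit from $X$ to $\kk$ is a linear map $M:X\to\End(W)$. Let $W_n$ be the sum of the images of all products $M(x_1)\cdots M(x_n)$, and let $K_n$ be the intersection of their kernels. We call the circuit \emph{reduced} if $W_1=W$ and $K_1=0$. In general we put
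\[
W_\infty=\bigcap_nW_n,\qquad K_\infty=\bigcup_nK_n,\qquad
W^{\rm red}=W_\infty/(W_\infty\cap K_\infty).
\]
The operators $M(x)$ act on $W^{\rm red}$, and the resulting circuit is reduced.

\begin{lem}\label{lem:reduced}
Every circuit from $X$ to $\kk$ is equivalent to its reduction. Equivalent circuits have conjugate reductions.
\end{lem}

\begin{proof}
Applying \eqref{eq:slide} to the inclusion $W_1\to W$ replaces $W$ by $W_1$. Applying it to the projection $W\to W/K_1$ replaces $W$ by $W/K_1$. Iterating the first step and then the second gives the first claim.

Suppose that $M(x)=pq(x)$ and $M'(x)=q(x)p$. Then $pM'(x)=M(x)p$. It follows that
\[
W_{n+1}\subset p(W'_n)\subset W_n,\qquad K'_n\subset p^{-1}(K_n)\subset K'_{n+1}.
\]
Hence $p(W'_\infty)=W_\infty$ and $p^{-1}(K_\infty)=K'_\infty$, so $p$ induces an isomorphism of the reductions.
\end{proof}

\subsection{The delayed Schr\"odinger module}

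A Hopf algebra $A$ is also a Hopf algebra in $\K$. Let $\M_A$ be the category of left $A$-modules in $\K$. It is a rigid monoidal category containing the ordinary modules, and $\Z(\M_A)$ is a rigid braided category.

We use Sweedler formulas to denote morphisms of $\K$. This is legitimate because each variable is used exactly once, so that a formula abbreviates a string diagram. By Lemma~\ref{lem:delay}, the delay commutes with all structure maps. For example, $\partial(hx)=\partial(h)\partial(x)$, $\partial(1)=1$ and $\varepsilon\partial=\varepsilon$.

Let $L=L_A$ be the space $A$ with the action
\[
h\cdot a=h_{(2)}\,a\,\partial S^{-1}(h_{(1)}).
\]
For $X\in\M_A$, define
\[
c_X:X\otimes L\to L\otimes X,\qquad c_X(x\otimes a)=a_{(1)}\otimes a_{(2)}\partial(x).
\]

\begin{lem}
The pair $(L,c)$ is an object of $\Z(\M_A)$.
\end{lem}

\begin{proof}
The module axioms are immediate. We have
\begin{align*}
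c_X(h_{(1)}x\otimes h_{(2)}\cdot a)
&=h_{(4)}a_{(1)}\partial S^{-1}(h_{(3)})\otimes h_{(5)}a_{(2)}\,\partial\bigl(S^{-1}(h_{(2)})h_{(1)}x\bigr)\\
&=h_{(1)}\cdot a_{(1)}\otimes h_{(2)}a_{(2)}\partial(x),
\end{align*}
so $c_X$ is $A$-linear. Its inverse is $a\otimes x\mapsto\partial^{-1}(S(a_{(2)})x)\otimes a_{(1)}$. Naturality in $X$ and the identity $c_{X\otimes Y}=(c_X\otimes\id)(\id\otimes c_Y)$ follow from Lemma~\ref{lem:delay} and coassociativity.
\end{proof}

We call $L$ the \emph{delayed Schr\"odinger module}. The functor $\spc$ sends it to the Yetter--Drinfel'd module $I_A(\kk)$, namely $A$ with action $h_{(2)}aS^{-1}(h_{(1)})$ and coaction $\Delta$. By \cite[Proposition 2.6]{SW}, the antipode identifies $I_A(\kk)$ with the Schr\"odinger module ${}_{D(A)}A$.

The counit $\varepsilon:L\to\kk$ is $A$-linear. Hence so is
\[
\ell_X:=(\varepsilon\otimes\id)c_X:X\otimes L\to X,\qquad \ell_X(x\otimes a)=a\,\partial(x).
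\]

\subsection{Endomorphisms of the delayed Schr\"odinger module}

Let $\mathcal P_A$ be the category of pairs $\V=(V,T)$, where $V$ is an ordinary $A$-module and $T:V^{**}\to V$ is an isomorphism of modules. Equivalently, $T$ is an invertible operator on $V$ with
\[
hT=TS^2(h)\qquad(h\in A).
\]
Morphisms are the module maps commuting with $T$, and the tensor product is $(V\otimes V',T\otimes T')$. Up to replacing $T$ by its inverse, this is the pivotal cover \cite{Sh1}.

Define a morphism $\chi_\V:L\to\kk$ of $\M_A$ by
\begin{equation}\label{eq:chi}
\chi_\V=e_V\circ(\id\otimes\ell_V)\circ(\id\otimes T\otimes\id)\circ(n_{V^*}\otimes\id_L).
\end{equation}
Thus $\chi_\V(a)=\Tr_V(a\circ\partial\circ T)=\Tr_V(\partial\circ Ta)$. By \eqref{eq:cut},
\begin{equation}\label{eq:chi2}
\chi_\V=[V,\ a\mapsto Ta].
\end{equation}

\begin{thm}\label{thm:end}
For $\V\in\mathcal P_A$, put $\theta_\V(a)=\chi_\V(a_{(1)})a_{(2)}$. Then $\V\mapsto\theta_\V$ is a bijection from the set of isomorphism classes of $\mathcal P_A$ onto $\End_{\Z(\M_A)}(L)$. Moreover, $\theta_{\V'}\circ\theta_\V=\theta_{\V\otimes\V'}$.
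\end{thm}

\begin{proof}
Let $\theta$ be an endomorphism of $L$ in the center, and put $f=\varepsilon\theta$. Evaluate the identity $(\theta\otimes\id)c_A=c_A(\id\otimes\theta)$ at the element $1$ of the regular module, and apply $\varepsilon\otimes\id$. This gives $\theta(a)=f(a_{(1)})a_{(2)}$. Conversely, for any $A$-linear $f:L\to\kk$ this formula defines a morphism commuting with $c$. It is $A$-linear because
\[
\Delta(h\cdot a)=h_{(2)}\cdot a_{(1)}\otimes h_{(3)}a_{(2)}\partial S^{-1}(h_{(1)}).
\]
Composition of endomorphisms corresponds to convolution, so the last assertion follows from \eqref{eq:chi2}.

It remains to show that $\V\mapsto\chi_\V$ is a bijection onto $\Hom_{\M_A}(L,\kk)$. The circuit in \eqref{eq:chi2} is reduced, and it determines both $T$ and the action of $A$. Injectivity therefore follows from Lemma~\ref{lem:reduced}.

For surjectivity, let $f=[W,M]:L\to\kk$ be $A$-linear, with $(W,M)$ reduced. Since $S^2(h)a=S^2(h_{(2)})\cdot\bigl(a\,\partial(h_{(1)})\bigr)$, we have
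\[
f(S^2(h)a)=f(a\,\partial(h))
\]
as morphisms $A\otimes A\to\kk$. The left side is represented by the reduced circuit $h\otimes a\mapsto M(S^2(h)a)$ on $W$. The right side is represented by the circuit $M'$ on $A\otimes W$ with
\[
M'(h\otimes a)(y\otimes w)=h\otimes M(ay)w .
\]
The images of these operators span $A\otimes W$, so the reduction of $M'$ is a quotient of $A\otimes W$. By Lemma~\ref{lem:reduced}, there is a surjection $\pi:A\otimes W\to W$ with $\pi M'(h\otimes a)=M(S^2(h)a)\pi$. Putting $P(y)=\pi(y\otimes-)$, we obtain the following identity of ordinary operators on $W$:
\begin{equation}\label{eq:PM}
P(h)M(ay)=M(S^2(h)a)P(y)\qquad(h,a,y\in A).
\end{equation}

Taking $h=y=1$ shows that $P(1)$ commutes with every $M(a)$. Taking $y=1$ then gives $P(h)M(a)=P(1)M(S^2(h)a)$. The images of the operators $P(h)M(a)$ span $W$, so $P(1)$ is invertible. Replacing $P$ by $P(1)^{-1}P$ preserves \eqref{eq:PM}, and we may assume that $P(1)=\id$. Now \eqref{eq:PM} gives
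\[
M(ay)=M(a)P(y),\qquad P(h)M(a)=M(S^2(h)a).
\]
Put $T=M(1)$. Then $M(y)=TP(y)$, and $T$ is invertible because $W_1=W$. The first identity says that $P$ is a representation of $A$. The second, for $a=1$, says that $P(h)T=TP(S^2(h))$. Thus $\V=((W,P),T)$ belongs to $\mathcal P_A$, and $f=\chi_\V$.
\end{proof}

\begin{cor}\label{cor:aut}
Every automorphism of $L$ in $\Z(\M_A)$ is ordinary.
\end{cor}

\begin{proof}
It corresponds to a pair $(V,T)$ with $\dim V=1$.
\end{proof}

\section{Categorical aspects of delayed Schr\"odinger modules}

\subsection{Invariance under monoidal Morita equivalence}

A monoidal equivalence $F:{}_A\Mod\to{}_B\Mod$ commutes canonically with double duals. It therefore induces an equivalence $\mathcal P_A\to\mathcal P_B$, which we also denote by $F$.

\begin{thm}\label{thm:inv}
Let $F:{}_A\Mod\to{}_B\Mod$ be a $\kk$-linear monoidal equivalence. Up to monoidal isomorphism, $F$ extends to a monoidal equivalence $\widehat F:\M_A\to\M_B$. There is an isomorphism
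\[
\psi:\Z(\widehat F)(L_A)\longrightarrow L_B
\]
in $\Z(\M_B)$ such that $\psi\circ\widehat F(\theta_\V)\circ\psi^{-1}=\theta_{F(\V)}$ for all $\V\in\mathcal P_A$.
\end{thm}

\begin{proof}
By \cite[Theorem 2.2]{NS}, we may assume that $B=A^J$ for a normalized twist $J\in A\otimes A$, and that $F$ is the associated functor. Thus $B=A$ as algebras, $\Delta_B=J\Delta(-)J^{-1}$, the functor $F$ is the identity on modules, and its monoidal structure $F(X)\otimes F(Y)\to F(X\otimes Y)$ is the action of $J^{-1}=\bar J^1\otimes\bar J^2$. The same formulas define $\widehat F$.

The half-braiding of $\Z(\widehat F)(L_A)$ is $c'_X=Jc_XJ^{-1}$. Since $\varepsilon:L_A\to\kk$ is $A$-linear and $J$ is normalized, the $B$-linear morphism $\ell'_X=(\varepsilon\otimes\id)c'_X$ equals $\ell_XJ^{-1}$. Write $c^B$ and $\ell^B$ for the structure maps of $L_B$, and define
\[
\psi(a)=(\bar J^2\cdot a)\,\partial(\bar J^1).
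\]
Then, for all $X$,
\begin{equation}\label{eq:psi}
\ell'_X=\ell^B_X\circ(\id_X\otimes\psi).
\end{equation}
The case $X=\kk$ gives $\varepsilon\psi=\varepsilon$.

Write $\Delta_B(h)=h_{[1]}\otimes h_{[2]}$. The $B$-linearity of $\ell'$ on the regular module, evaluated at $1$, says that $\psi(h_{[2]}\cdot a)\partial(h_{[1]})=h\psi(a)$. Hence
\[
\psi(h\cdot a)=\psi(h_{[3]}\cdot a)\,\partial(h_{[2]})\,\partial S_B^{-1}(h_{[1]})
=h_{[2]}\,\psi(a)\,\partial S_B^{-1}(h_{[1]}),
\]
so $\psi$ is $B$-linear.

Since $c'$ and $c^B$ are half-braidings in $\M_B$, we have
\[
\ell'_{Y\otimes X}=(\ell'_Y\otimes\id)(\id\otimes c'_X),\qquad
\ell^B_{Y\otimes X}=(\ell^B_Y\otimes\id)(\id\otimes c^B_X).
\]
Substitute \eqref{eq:psi}, take $Y$ to be the regular module, and evaluate at $1\in Y$. As $\ell^B_Y(1\otimes a)=a$, the result is $(\psi\otimes\id)c'_X=c^B_X(\id\otimes\psi)$. So $\psi$ is a morphism in the center.

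Exchanging $A$ and $B$ gives $\psi':L_B\to L_A$ with $\ell_X(\id\otimes\psi')=\ell_X^BJ$. Since $\psi$ commutes with the action of the algebra $A$,
\[
\ell_X(\id\otimes\psi'\psi)=\ell^B_XJ(\id\otimes\psi)=\ell^B_X(\id\otimes\psi)J=\ell_X .
\]
Evaluating at $1$ in the regular module gives $\psi'\psi=\id$. By symmetry, $\psi\psi'=\id$.

Finally, \eqref{eq:chi} involves only $T$, $\ell_V$ and duality morphisms. Therefore \eqref{eq:psi} gives $\chi_{F(\V)}\psi=\chi_\V$. Together with $\varepsilon\psi=\varepsilon$, this shows that $\varepsilon\psi\theta_\V\psi^{-1}=\chi_{F(\V)}$, which is the last assertion.
\end{proof}

Applying $\spc$ to $\psi$ recovers the invariance of the Schr\"odinger module \cite[Corollary 3.5]{SW}.

\subsection{Partial braided traces}

The left partial braided trace \cite[\S4.1]{SW} of a morphism $g:L\otimes Y\to L\otimes Y$ in $\Z(\M_A)$ is
\[
\underline{\Tr}^l(g)=(e_L\otimes\id)(\id\otimes g)\bigl((c_{L^*,L}^{-1}\circ n_L)\otimes\id\bigr).
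\]
The right one is defined similarly, using $c_{L,L^*}$. Both $c_{L^*,L}$ and $c_{L,L^*}$ are obtained from $c_{L,L}$ by taking mates and inverses. Hence $\spc$ carries these partial traces to the corresponding ones for $I_A(\kk)$.

We have $c_{L^*,L}^{-1}\circ n_L=(\id\otimes\mu)\circ n_{L^*}$ for a unique isomorphism $\mu:L^{**}\to L$ in $\Z(\M_A)$, the inverse of the Drinfel'd isomorphism. Identifying the underlying spaces of $L^{**}$ and $L$, we get
\[
\underline{\Tr}^l(g)=\Tr_L\bigl((\mu\otimes\id)\circ g\bigr).
\]

\begin{lem}\label{lem:mu}
The morphism $\mu$ is the ordinary map $\nu^{-1}:a\mapsto\alpha^{-1}(a_{(1)})S^{-2}(a_{(2)})$. Moreover,
\[
\underline{\Tr}^l(c_{L,L}^{-1})=\id,\qquad
\underline{\Tr}^l(c_{L,L})=z,\quad\text{where } z(a)=\alpha^{-1}(a_{(1)})a_{(2)}.
\]
\end{lem}

\begin{proof}
An element $h$ acts on $L^{**}$ as $S^2(h)$ acts on $L$. The half-braiding of $L^{**}$ is the double dual of $c$, so at an object $Y$ it is $y\otimes a\mapsto a_{(1)}\otimes S^{-2}(a_{(2)})\partial(y)$. It follows that $S^{-2}:L^{**}\to L$ is an isomorphism in the center. Hence $\mu$ differs from $S^{-2}$ by an automorphism of $L$, and it is ordinary by Corollary~\ref{cor:aut}.

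Consequently $\mu=\spc(\mu)$. This is the action of $u^{-1}$ on $I_A(\kk)$, where $u\in D(A)$ is the Drinfel'd element \cite[Example 4.5]{SW}. By \cite[Lemma 4.9]{SW}, $u$ acts on ${}_{D(A)}A$ by $a\mapsto S^2(a_{(1)})\alpha^{-1}(a_{(2)})$. Transporting this along the antipode, we see that $u$ acts on $I_A(\kk)$ by $\nu$.

The identity $\underline{\Tr}^l(c^{-1})=\id$ holds in every rigid braided category. Since
\begin{equation}\label{eq:cLL}
c_{L,L}(x\otimes a)=a_{(1)}\otimes a_{(2)}\cdot\partial(x)=a_{(1)}\otimes a_{(3)}\,\partial\bigl(xS^{-1}(a_{(2)})\bigr),
\end{equation}
the partial trace of $c_{L,L}$ sends $a$ to
\[
\alpha^{-1}(a_{(1)})\,a_{(4)}\,\partial\bigl(S^{-2}(a_{(2)})S^{-1}(a_{(3)})\bigr)=z(a).\qedhere
\]
\end{proof}

\section{Applications}

\subsection{Construction of module-valued monoidal Morita invariants}

Let $\rho_L$ be the action of the braid group $B_n$ on $L^{\otimes n}$ in which the generator $\sigma_i$ acts by $c_{L,L}$ on the factors $i$ and $i+1$. For $\bb\in B_n$, put
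\[
\theta_{\bb}=(\underline{\Tr}^l)^{n-1}\bigl(\rho_L(\bb)\bigr)\in\End_{\Z(\M_A)}(L).
\]
By Theorem~\ref{thm:end}, there is a pair $\V_{\bb}(A)=(V_{\bb},T_{\bb})\in\mathcal P_A$, unique up to isomorphism, with $\theta_{\bb}=\theta_{\V_{\bb}(A)}$. Concretely, one reduces any circuit representing $\varepsilon\theta_{\bb}$ and reads off the pair from \eqref{eq:chi2}.

The operator $T_{\bb}$ preserves $V_{\bb}^A=\Hom_A(\kk,V_{\bb})$. We define $\tau_{\bb}(A)$ to be its trace on this subspace.

\begin{thm}\label{thm:main}
Let $A$ be a finite-dimensional Hopf algebra over any field, and let $\bb\in B_n$.
\begin{itemize}
\item[(1)] Every $\kk$-linear monoidal equivalence $F:{}_A\Mod\to{}_B\Mod$ satisfies $F(\V_{\bb}(A))\cong\V_{\bb}(B)$. In particular, the conjugacy class of $T_{\bb}|_{V_{\bb}^A}$ and the scalar $\tau_{\bb}(A)$ are monoidal Morita invariants.
\item[(2)] Closing the first $n-1$ strands of $\bb$, colored by the Schr\"odinger module $I_A(\kk)$, gives the endomorphism $a\mapsto\Tr(T_{\bb}\,a_{(1)})\,a_{(2)}$.
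\item[(3)] $\bdim^l({}_{D(A)}A)=\Tr(S^2)\,\tau_{\bb}(A)$.
\end{itemize}
The same statements hold for $\bdim^r$ and the pair defined by right partial braided traces, the last $n-1$ strands being closed.
\end{thm}

\begin{proof}
(1) The functor $\Z(\widehat F)$ is braided, so it preserves braid actions and partial braided traces \cite[Lemma 4.1]{SW}. Hence $\psi\widehat F(\theta_{\bb})\psi^{-1}$ is the endomorphism $\theta_{\bb}$ of $L_B$. Now apply Theorems~\ref{thm:inv} and \ref{thm:end}. The operator on $\Hom_A(\kk,V)$ is $v\mapsto T\circ v^{**}$, and $F$ preserves it.

(2) The endomorphism in question is $\spc(\theta_{\bb})$. By \eqref{eq:chi2}, $\spc(\chi_\V)(a)=\Tr(Ta)$.

(3) By (2) and Lemma~\ref{lem:mu},
\[
\bdim^l({}_{D(A)}A)=\Tr\bigl(\nu^{-1}\circ\spc(\theta_{\bb})\bigr)
=\Tr\bigl(a\mapsto p(a_{(1)})S^{-2}(a_{(2)})\bigr).
\]
Here $p(a)=\Tr(T_{\bb}a)$, the trace being taken on the module $V_{\bb}\otimes\kk_{\alpha^{-1}}$. By \eqref{eq:radford} for $A^{\rm op}$, the last expression equals $\lambda(1)p(\Lambda')$, where $\Lambda'\in A$ is the right integral with $\lambda(\Lambda')=1$.

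Suppose that $A$ is not semisimple. Then $\kk\Lambda'$ is an ideal of square zero, and it is stable under $S^2$. Hence $(T_{\bb}\Lambda')^2=0$ and $p(\Lambda')=0$. Also $\Tr(S^2)=0$, so (3) holds.

Suppose that $A$ is semisimple. Then $\alpha=\varepsilon$ and $\Lambda'=\Lambda$. This element acts on $V_{\bb}$ as $\varepsilon(\Lambda)$ times a projection onto $V_{\bb}^A$. Hence $\lambda(1)p(\Lambda)=\lambda(1)\varepsilon(\Lambda)\tau_{\bb}(A)$, as required.

For right traces, replace $\nu^{-1}$ by $\nu$ and apply \eqref{eq:radford} to $A$ itself.
\end{proof}

For the trivial braid on one strand, $\V_{\bb}(A)=(\kk,\id)$ and $\tau_{\bb}(A)=1$. We obtain the following sharp form of \cite[Theorem 4.15]{SW}.

\begin{cor}
All braided dimensions of the Schr\"odinger module vanish if and only if $A$ is not semisimple or not cosemisimple.
\end{cor}

We next describe the dependence on $\bb$. Let $\widehat{\bb}$ be the oriented closure of $\bb$, and mark the component containing the last strand. For each component, let $e_i$ be its self-writhe plus the number of strands belonging to it.

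\begin{prop}\label{prop:link}
The pair $\V_{\bb}(A)$ depends only on the marked oriented link $\widehat{\bb}$ and the integers $e_i$. If $A$ is unimodular, it does not depend on the $e_i$. If $\widehat{\bb}$ is a knot, then for every $A$ the pair
\[
\V_{\bb}(A)\otimes(\kk_\alpha,\id)^{\otimes(e_1-1)/2}
\]
is an invariant of the oriented knot.
\end{prop}

\begin{proof}
Marked oriented links correspond to oriented $(1,1)$-tangles. The pivotal cover of $\Z(\M_A)$ is a braided pivotal category, and $(L,\mu)$ is one of its objects. By the coherence theorem for such categories \cite{FY} (see also \cite{Se}), each $(1,1)$-tangle diagram $D$ determines an endomorphism $\theta_D$ of $L$ that is invariant under regular isotopy. For the diagram $D_{\bb}$ obtained by closing the first $n-1$ strands on the left, this endomorphism is $\theta_{\bb}$.

By Lemma~\ref{lem:mu}, the positive and negative left curls give $z$ and $\id$. A right curl is inverse to the left curl of opposite sign, by the Whitney trick. Thus a curl with writhe $w=\pm1$ and rotation number $r=\pm1$ gives $z^{(w+r)/2}$, where left curls have $r=1$. Curls can be moved along their components by regular isotopy.

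Let $w_i$ and $r_i$ be the self-writhes and rotation numbers of the components of $D$. Fix integers $m_i\equiv w_i+r_i\pmod 2$, and insert $z^{(m_i-w_i-r_i)/2}$ on the $i$-th component. The resulting endomorphism is invariant under all three Reidemeister moves. For $D_{\bb}$, the number $w_i+r_i$ is $e_i$ on the closed components and $e_i-1$ on the open one. This proves the first claim. If $A$ is unimodular, then $z=\id$. For a knot, take $m_1=0$ and use $z^{-1}=\theta_{(\kk_\alpha,\id)}$.
\end{proof}

We make no claim that $\V_{\bb}(A)$ is independent of the marking.

\subsection{Examples}

The closures of $\sigma_1^2$ and $\sigma_1^3$ in $B_2$ are the Hopf link and the trefoil.

\begin{prop}\label{prop:ex}
Let $A$ be a finite-dimensional Hopf algebra.
\begin{itemize}
\item[(1)] For $\bb=\sigma_1^2$, we have $V_{\bb}=A$ with action $h\triangleright s=h_{(2)}\,s\,\nu S^{-1}(h_{(1)})$, and $T_{\bb}=\nu^{-1}$. If $A$ is a symmetric algebra, then $T_{\bb}|_{V_{\bb}^A}$ is the identity of a space of dimension $\dim Z(A)$. In particular, $\tau_{\bb}(A)=\dim Z(A)$ in $\kk$.
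\item[(2)] For $\bb=\sigma_1^3$, we have $V_{\bb}=A\otimes A$ as a vector space, and
\[
T_{\bb}(s\otimes s')=\nu^{-1}(s_{(2)}s')\otimes S^{-1}(s_{(1)}).
\]
\end{itemize}
\end{prop}

\begin{proof}
(1) By \eqref{eq:cLL},
\[
(\id\otimes\varepsilon)c_{L,L}^2(x\otimes a)=a\cdot\partial(x)=a_{(2)}\,\partial\bigl(xS^{-1}(a_{(1)})\bigr).
\]
Apply $\nu^{-1}$ and take the trace over $x$. By \eqref{eq:cut} and cyclicity of the trace, $\varepsilon\theta_{\bb}=[A,M]$ with
\[
M(a)s=\nu^{-1}(a_{(2)}s)S^{-1}(a_{(1)}).
\]
Since $M(1)=\nu^{-1}$ is invertible, this circuit is reduced. Hence $T_{\bb}=M(1)$, and $h$ acts by $M(1)^{-1}M(h)$.

The invariants are the elements $s$ with $hs=s\nu(h)$ for all $h$. If $A$ is symmetric, then $\nu(h)=w^{-1}hw$ for some unit $w$. In that case $V_{\bb}^A=Z(A)w$, and $\nu$ fixes this space pointwise.

(2) Similarly,
\[
(\id\otimes\varepsilon)c_{L,L}^3(x\otimes a)=y_{(2)}\,\partial\bigl(a_{(1)}S^{-1}(y_{(1)})\bigr),
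\quad\text{where } y=a_{(3)}\,\partial\bigl(xS^{-1}(a_{(2)})\bigr).
\]
Cutting the two delayed wires by \eqref{eq:cut} gives a circuit $M$ on $A\otimes A$ for which $M(1)$ is the stated operator. That operator is invertible, so the circuit is reduced.
\end{proof}

Thus $\dim V_{\bb}$ distinguishes the trefoil from the unknot for every $A\ne\kk$. Also, semisimple algebras are symmetric, so for every $A$ over every field,
\[
\underline{\sigma_1^2\text{-}\dim}^l({}_{D(A)}A)=\Tr(S^2)\dim Z(A).
\]
This extends \cite[Theorem 4.12]{SW}.

\begin{exam}
Every Drinfel'd double is a symmetric algebra, since it is unimodular and the square of its antipode is inner. If $A$ is a non-semisimple double in characteristic zero, all its braided dimensions vanish, but $\tau_{\sigma_1^2}(A)=\dim Z(A)\neq0$.

The pair $\V_{\bb}(A)$ also carries more information than the endomorphism in Theorem~\ref{thm:main}(2). Let $G\ne1$ be a finite $p$-group, let $\kk$ have characteristic $p$, and take $A=\kk[G]$ and $\bb=\sigma_1^2$. The endomorphism is $g\mapsto|C_G(g)|\,g$, which is zero. However, $V_{\bb}$ is the conjugation module, and $\dim V_{\bb}^A$ is the number of conjugacy classes of $G$.
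\end{exam}

\subsection{Divisibility of braided dimensions}

For $A=\mathbb C[G]$, the braided dimension counts homomorphisms from the link group of $\widehat{\bb}$ to $G$ \cite[Theorem 4.13]{SW}. This number is divisible by $|G|$, by Solomon's theorem \cite{So}. We extend the divisibility to a large class of semisimple Hopf algebras.

We use two known results. Weakly group-theoretical fusion categories are closed under Deligne products, equivariantizations and centers, and they include all fusion categories of Frobenius--Perron dimension $p^aq^b$ \cite{ENO}. In a weakly group-theoretical braided fusion category, the action of $B_n$ on $Y^{\otimes n}$ has finite image for all $Y$ and $n$ \cite{GN}.

\begin{thm}\label{thm:div}
Let $A$ be a semisimple Hopf algebra over $\mathbb C$ such that ${}_A\Mod$ is weakly group-theoretical. Then all eigenvalues of $T_{\bb}$ are algebraic integers. Consequently, $\bdim^l({}_{D(A)}A)/\dim A$ is an algebraic integer for every braid $\bb$.
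\end{thm}

\begin{proof}
We first recall a standard fact. Let $G$ be a complex matrix such that $\Tr(G^m)$ is an algebraic integer for all $m\ge1$. Then the eigenvalues of $G$ are algebraic integers. Indeed, they are algebraic by Newton's identities. If $\xi$ is one of the $d$ distinct non-zero eigenvalues, inverting a Vandermonde matrix expresses $\xi^m$ as a fixed linear combination of $\Tr(G^m),\dots,\Tr(G^{m+d-1})$. So the powers of $\xi$ are bounded at every finite place.

Here $S^2=\id$ \cite{LR} and $\alpha=\varepsilon$, so $\mu=\id$. Fix $N\ge1$, and let $\phi=\spc_N(\partial_A)$ be the cyclic shift of $A^{\otimes N}$. Form the semisimple Hopf algebra
\[
H=A^{\otimes N}\rtimes\mathbb C[\mathbb Z/N],
\]
in which the grouplike generator $t$ satisfies $txt^{-1}=\phi(x)$. The category ${}_H\Mod$ is an equivariantization of $({}_A\Mod)^{\boxtimes N}$, so its center is weakly group-theoretical.

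The subspace $Y=A^{\otimes N}t$ is a Yetter--Drinfel'd submodule of $I_H(\mathbb C)$, with braiding
\[
xt\otimes at\longmapsto a_{(1)}t\otimes a_{(3)}\,\phi\bigl(xS^{-1}(a_{(2)})\bigr)t .
\]
By \eqref{eq:cLL}, this is $\spc_N(c_{L,L})$. Hence, for every braid $\bb'$, the number $\Tr(\spc_N(\theta_{\bb'}))=\Tr(\rho_Y(\bb'))$ is a sum of roots of unity.

Put $G=\spc_N(\theta_{\bb})$. The power $\theta_{\bb}^m$ is the value of the $m$-fold composite of the tangle $D_{\bb}$. By Alexander's theorem and the proof of Proposition~\ref{prop:link}, it equals $\theta_{\bb'}$ for some braid $\bb'$. Thus every $\Tr(G^m)$ is an algebraic integer, and so is every eigenvalue of $G$.

By \eqref{eq:chi2}, $\theta_{\bb}(1)=[V_{\bb},T_{\bb}]\otimes1$, and therefore $G(1)=\Tr(T_{\bb}^N)\,1$. So $\Tr(T_{\bb}^N)$ is an algebraic integer for every $N$. Applying the fact above once more proves the first assertion. The second follows from Theorem~\ref{thm:main}(3), since $\Tr(S^2)=\dim A$.
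\end{proof}

\begin{rem}
The hypothesis was used only to show that the numbers $\Tr(\rho_Y(\bb'))$ are algebraic integers. The theorem would therefore hold for all semisimple Hopf algebras over $\mathbb C$ if their doubles have property F, as conjectured by Naidu and Rowell \cite{NR}. We leave the general case open.
\end{rem}

\subsection{The order of the antipode}

Theorem~\ref{thm:main}(1) does not say that the operators $T_{\bb}$ for $A$ and $B$ are conjugate, because the identification $F(V^{**})\cong F(V)^{**}$ involves the twist. We now show that they need not be. The twist below is a version of the odd reflection twist of Khoroshkin and Tolstoy \cite{KT} for $U_q(\mathfrak{sl}(2|1))$.

\begin{thm}\label{thm:antipode}
For every odd $N\ge3$, there are a finite-dimensional unimodular Hopf algebra $A$ over $\mathbb C$ and a twist $J$ of $A$ such that $S^4=\id$, while the antipode $S_J$ of $A^J$ has a square with an eigenvalue of order $2N$. Consequently, none of the following is a monoidal Morita invariant: the order of $S$, the order of $S^2$, the trace of $S^4$, and the spectrum of $T_{\sigma_1^2}$.
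\end{thm}

\begin{proof}
Let $q$ be a primitive $N$-th root of unity. Let $\Gamma=\langle g_1\rangle\times\langle g_2\rangle$, where $g_1$ has order $2N$ and $g_2$ has order $2$. Define characters of $\Gamma$ by
\[
\gamma_1(g_1)=-1,\quad\gamma_1(g_2)=1,\quad\gamma_2(g_1)=q,\quad\gamma_2(g_2)=-1 .
\]
Let $U$ be the Yetter--Drinfel'd module over $\Gamma$ with basis $x_1,x_2$, where $x_i$ has degree $g_i$ and weight $\gamma_i$. Its braiding matrix satisfies $q_{11}=q_{22}=-1$ and $q_{12}q_{21}=q$. The Nichols algebra $\mathfrak B(U)$ is of super type $A$ and has dimension $4N$ \cite{He,AA}. Put
\[
E=\mathfrak B(U)\#\mathbb C\Gamma,\qquad A=D(E).
\]
In $E$ we have $\Delta(x_i)=x_i\otimes1+g_i\otimes x_i$ and $gx_ig^{-1}=\gamma_i(g)x_i$ for $g\in\Gamma$. Hence $S^2(x_i)=g_i^{-1}x_ig_i=-x_i$, and $S^4=\id$ on $E$. Since $A$ is generated by its Hopf subalgebras $E$ and $E^{*\rm cop}$, we have $S^4=\id$ on $A$. Being a double, $A$ is unimodular.

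Let $E_0\subset E$ be the Hopf subalgebra generated by $\Gamma$ and $x_1$, and let $\pi:E\to E_0$ be the Hopf projection with $\pi(x_2)=0$. The multiplication rule of the double shows that $p\bowtie a\mapsto p\pi\bowtie a$ embeds $D(E_0)$ in $A$ as a Hopf subalgebra. Let $J=J^1\otimes J^2$ be the universal $R$-matrix of $D(E_0)$, and let $u_0$ be its Drinfel'd element. An $R$-matrix is a twist, so $J$ is a twist of $A$. By \cite[Theorem 2.3.4]{Maj}, $S_J$ is $S$ followed by conjugation by $J^1S(J^2)=S(u_0)$. Since $S^2(u_0)=u_0$, we get
\[
S_J^2(a)=v\,S^2(a)\,v^{-1},\qquad v=S(u_0)u_0^{-1}.
\]

In a double, this element is the product of the distinguished grouplike elements of the two factors, each taken with exponent $\pm1$ according to convention \cite{Dri,KR}. Those of $E_0$ and $E_0^*$ are $g_1^{\pm1}$ and $\gamma_1^{\pm1}$. Hence
\[
v=\gamma_1^{\pm1}\bowtie g_1^{\pm1},
\]
where $\gamma_1$ is extended to $E$ by $\gamma_1(x_i)=0$. The signs will not matter. In $A$ we have $x_2\gamma_1=\gamma_1(g_2)\,\gamma_1x_2=\gamma_1x_2$ and $g_1x_2g_1^{-1}=qx_2$. Therefore
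\[
S_J^2(x_2)=-q^{\pm1}x_2,
\]
and $-q^{\pm1}$ has order $2N$.

In particular $S_J^4\neq\id$. The antipode of a finite-dimensional Hopf algebra has finite order, so $\Tr(S_J^4)\ne\dim A=\Tr(S^4)$. Finally, $A^J$ has the same algebra structure and counit as $A$, so it is unimodular too. By Proposition~\ref{prop:ex}(1), the operator $T_{\sigma_1^2}$ is $S^{-2}$ for $A$ and $S_J^{-2}$ for $A^J$, and these have different spectra.
\end{proof}

\end{document}
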